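\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}
\def\fN{{\mathfrak N}}
\def\fQ{{\mathfrak Q}}
\def\fS{{\mathfrak S}}
\def\fX{{\mathfrak X}}
\def\bC{{\mathbb C}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\sD{{\mathsf D}}
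\def\sP{{\mathsf P}}

\begin{document}

\title[Quartic Del Pezzo fibrations]{Quartic Del Pezzo fibrations over curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that general quartic Del Pezzo fibrations of height $h\ge 12$ over any complex curve of genus $g<3h/8$ have irreducible moduli, and that the bound on the genus is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon\cX\to B$ be a flat family of quartic Del Pezzo surfaces over a smooth projective complex curve of genus $g$. The singular quadrics containing the fibers of $\pi$ are parametrized by the \emph{spectral curve} $D$, a divisor of relative degree five in a ruled surface $\F\to B$. Hassett, Kresch, and Tschinkel \cite{HKT} single out two conditions:
\begin{itemize}
\item[(G1)] the discriminant of $\pi$ is reduced;
\item[(G2)] the monodromy group of the sixteen lines is $W(\sD_5)$.
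\end{itemize}
Under (G1) there are $2h$ singular fibers, where the even integer $h=-2\deg\pi_*\omega_\pi^{-1}$ is the \emph{height} of \cite{HT1}. Let $\cF(B,h)$ be the stack of families of height $h$ satisfying both conditions.

The main theorem of \cite{HKT} says that $\cF(\bP^1,h)$ is empty for $h\le 6$, has two components for $h=8,10$, and is irreducible for $h\ge12$. It underlies the results on stable rationality in \cite{HT2}. Subsequent work such as \cite{Kit,Tan} concerns the models and the sections of a given fibration, and we know of no irreducibility theorem for $\cF(B,h)$ in positive genus.

We prove (Theorem \ref{main}) that for \emph{every} curve $B$ and every even $h\ge 12$ with
\[
3h>8g,
\]
the stack $\cF(B,h)$ is irreducible and normal, of dimension $\frac32h-2g+2$. The inequality cannot be weakened: if $h\ge14$ and $3h\le 8g$, then $\cF(B,h)$ is reducible for every hyperelliptic curve of genus $g$ (Theorem \ref{sharp}). We do not enumerate the components when $3h\le8g$ or $h\le10$, and we do not treat positive characteristic.

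As in \cite{HKT}, a family is encoded by its spectral curve and a point of order two on the Jacobian. Over $\bP^1$ the spectral curves fill a linear system on a rigid surface. In our range they need not move in a linear system, and a general ruled surface need not contain any. We show instead that a partial compactification of their moduli is connected, and smooth in codimension one. For connectedness we apply the theorem of Fulton and Lazarsfeld \cite{FL} to families of Hecke modifications \cite{NR}, and then remove unstable strata one at a time, in the spirit of \cite{Kir}. For smoothness we lift an obstructed family to the cotangent bundle of the moduli surface of binary quintics, where the symplectic form allows us to apply Clifford's theorem.

Section \ref{quintics} reduces the problem to spectral curves. Section \ref{sections} introduces the partial compactification, whose connectedness is proved in Section \ref{connected}. Sections \ref{rankone} and \ref{obstructions} bound the dimension of its singular locus. The monodromy is computed in Section \ref{monodromy}, and the main theorem follows in Section \ref{components}. Section \ref{examples} contains the hyperelliptic examples.

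\section{Binary quintics over a curve}
\label{quintics}

Let $F=\bC(B)$ and let $K$ be the canonical bundle of $B$. Put
\[
a=h/4,\qquad \rho=6a-2g+2.
\]
We refer to the following hypothesis by $(*)$: $h\ge12$ and $3h>8g$. It implies
\begin{equation}\label{numerics}
a\ge3,\qquad g\le\tfrac32a-\tfrac14,\qquad \rho-2\ge 2g+1,\qquad \rho-2\ge\lfloor 3a\rfloor+1 .
\end{equation}

For a ruled surface $\F\to B$, let $-e(\F)$ be the least square of a section. Any two sections satisfy
\begin{equation}\label{two}
2\,\xi\cdot\xi'=\xi^2+\xi'^2 .
\end{equation}
For a vector bundle $E$ of rank two, put $V=\Sym^5E\otimes(\det E)^{-2}$. Let $\fQ$ be the stack of pairs $(E,f)$ with $\deg E=h/2$ and $0\ne f\in H^0(V)$. We call these \emph{quintics of height $h$}. Equivalently, $\fQ$ classifies ruled surfaces with an effective divisor $D$ of relative degree five such that $D\cdot\xi=a+\frac52\xi^2$ for all sections $\xi$. An invariant of degree $4j$ of $f$ is a section of a line bundle of degree $jh$. In particular, the discriminant $\Delta(f)$ has degree $2h$.

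Let $T$ be the cokernel of the sheaf map $\End E\to V$ given by the action on $f$. Locally, $\fQ$ is the zero locus of a section of a vector bundle on a smooth stack, with expected dimension $4(g-1)+\chi(V)=\rho$. It is smooth of dimension $\rho$ wherever $H^1(T)=0$. We call $f$ \emph{obstructed} if $H^1(T)\ne0$.

A binary quintic is stable if it has no triple root. The coarse moduli space of stable quintics is $\sP=\bP(1,2,3)$, with coordinates $J_4,J_8,J_{12}$, and it is embedded by the invariants of degree $24$; see \cite[\S5]{HKT}. Call $f\in\fQ$ \emph{separable} if $\Delta(f)\ne0$. It then has a \emph{modulus} in $\sP(F)$. The \emph{rank} of an irreducible family of separable quintics is the dimension of the set of values of their moduli at a general point of $B$.

A \emph{model} of a separable quintic over a field of Laurent series is an extension to a $\bP^1$-bundle with an effective divisor over the ring of power series. A \emph{quintuple point} is a point of multiplicity five of the horizontal part of the divisor. At such a point we can write
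\begin{equation}\label{contract}
f=t^k\sum_{i=0}^5 b_it^{5-i}y^i,\qquad f_1=t^k\sum_{i=0}^5 b_iy_1^i ,
\end{equation}
with $b_5$ a unit, and $f_1$ is another model. Passing from $f$ to $f_1$ will be called \emph{contracting} the quintuple point. It is an elementary transformation, and over $B$ it lowers the height by $10$.

\begin{lemm}\label{models}
There is a unique model minimizing the orders of the nonzero invariants. A model with stable reduction, or with smooth divisor, is minimal. Only countably many models have no quintuple point.
\end{lemm}

\begin{proof}
The models not containing the special fiber correspond to the vertices of the Bruhat--Tits tree, whose edges are elementary transformations. Along the geodesic $y\mapsto t^ky$, the order of an invariant of degree $4j$ of $\sum b_iy^i$ is, up to a constant,
\[
j\bigl(10k-4\min_i(\ord b_i+ik)\bigr).
\]
This function is convex, and it changes by $j(10-4m)\neq0$ under a transformation centered at a point of multiplicity $m$. The first two assertions follow.

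A transformation centered off the divisor creates a quintuple point. This is the only point of the new divisor on the fiber, and it is the center of the inverse transformation. All later steps of a geodesic are therefore centered off the divisor too. So a vertex without quintuple point is reached from a fixed vertex by steps with at most five choices each.
\end{proof}

For $D$ smooth and irreducible, let $P(D)$ be the kernel of the norm $J(D)[2]\to J(B)[2]$. It is a symplectic vector space over $\Z/2$ of dimension $8(g-1)+2h$. The next statement is proved for $B=\bP^1$ in \cite[\S10]{HKT}.

\begin{prop}\label{dictionary}
The morphism $\cF(B,h)\to\fQ$ is \'etale. It induces a homeomorphism onto the stack of triples $(\F,D,\eta)$, where $D$ is irreducible with reduced discriminant and $0\ne\eta\in P(D)$.
\end{prop}

\begin{proof}
By \cite[\S6]{HKT}, the stack of quartic Del Pezzo surfaces with at most one node is \'etale over the stack of binary quintics. This gives the first assertion.

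Fix $D\subset\F$, irreducible with reduced discriminant, hence smooth. We use the correspondence between symmetric determinantal representations and self-dual sheaves (see \cite{Wood} for arbitrary bases). Sending a pencil of quadrics to its cokernel identifies the families with spectral curve $D$ with the line bundles $\mathcal N$ on $D$, modulo $\Pic B$, such that $\mathcal N(-2)^{\otimes2}$ is pulled back from $B$. Since $D\to B$ has odd degree, the class of $\mathcal N(-2)$ has a unique representative $\eta\in P(D)$. Its formation works in families, and the resulting morphism is \'etale and bijective.

The lines on the generic fiber form the torsor under $R_{\bC(D)/F}(\mu_2)/\mu_2$ defined by $\eta$ \cite[\S2]{Sko}. Thus one of them is rational if and only if $\eta=0$. The monodromy group maps onto $\fS_5$, because its image is transitive and contains a transposition. The $\fS_5$-module $(\Z/2)^4$ is irreducible with trivial $H^1$, so the monodromy group either fixes a line or equals $W(\sD_5)$.
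\end{proof}

\section{Divisors containing a section}
\label{sections}

Let $\xi_0$ be a section with $\xi_0^2=-s$. Then $\F\setminus\xi_0$ is a torsor under a line bundle $M$ of degree $s$. Let $D'$ be an effective divisor of relative degree $m\ge1$ not containing $\xi_0$, and put $Z=D'|_{\xi_0}$ and $N=M(Z)$. The barycenter of $D'$ is a rational section of the torsor, with poles bounded by $Z$. Taking it as origin, we describe $(\F,\xi_0,D')$ by $(M,Z)$ together with
\begin{equation}\label{coordinates}
b\in H^0(N|_Z),\qquad Q(y)=y^m+c_2y^{m-2}+\dots+c_m,\quad c_j\in H^0(N^j).
\end{equation}
The sections of the torsor are the local lifts $\tilde b$ of $b$ to $N$. The only condition is that the coefficients of $Q(y+\tilde b)$ have poles bounded by $Z$. Given $b,c_2,\dots,c_{j-1}$, this prescribes $c_j$ modulo the subsheaf $M^j(Z)\subset N^j$. For example,
\begin{equation}\label{square}
c_2|_Z=-\tbinom m2b^2 .
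\end{equation}
The automorphisms of $M$ act on $b$ and $c_j$ with weights $1$ and $j$.

For $0\le m\le5$, let $S(m,s)\subset\fQ$ be the locus where some section of square $s$ has multiplicity exactly $m$ in $D$. We apply \eqref{coordinates} to $S(5-m,-s)$, with $D'=D-(5-m)\xi_0$. Writing
\[
\ell_i=a+(\tfrac52-i)s,
\]
we have $\deg Z=\ell_m$ and $\deg M^j(Z)=\ell_{m-j}$.

\begin{defi}
Let $\fN\subset\fQ$ be the locus where $e(\F)\le h/10$, every section of multiplicity at least $2$ in $D$ has nonnegative square, and every section of multiplicity at least $4$ has square greater than $h/10$.
\end{defi}

Under specialization, a section breaks into fibers and a section of no larger square and no smaller multiplicity. Hence $\fN$ is open. It contains every integral $D$, since then $D\cdot\xi\ge0$ for all sections $\xi$. It contains no divisor with a section of multiplicity five, since that would force $\xi^2\le h/10$.

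\begin{lemm}\label{inseparable}
Assume $(*)$. The inseparable quintics in $\fN$ form a locus of dimension at most $\rho-2$.
\end{lemm}

\begin{proof}
By \eqref{numerics} it is enough to bound a stratum by $3a+1$ or by $4a+1-g$. Suppose $m\ge2$. For fixed $(N,c_2)$, a point of multiplicity $z$ in $Z$ contributes one parameter for its position and, by \eqref{square}, at most $\lfloor z/2\rfloor\le z-1$ parameters for $b$. So $(Z,b)$ contributes at most $\deg Z$. The pairs $(N,c_2)$ contribute $2\deg N$ if $c_2\ne0$, and $g-1$ otherwise.

\emph{A section of multiplicity four.} Here $m=1$ and $s<-\frac25a$. The dimension is at most $g-1+2\ell_1<3a$.

\emph{A section of multiplicity three.} Here $m=2$ and $s\le0$. The dimension is at most $\ell_2+\max(2\ell_1,g-1)\le3a$.

\emph{A section of multiplicity two.} Here $m=3$ and $s\le0$. By the previous case we may assume $(c_2,c_3)\neq0$. Put $L=N^3(-2Z)$, of degree $\ell_0$. If $H^0(L)=0$, then $c_3$ is determined by the other data. The dimension is then at most $\ell_3+2\ell_2\le3a$ when $c_2\ne0$. When $c_2=0$, the bundle $N^3$ is effective, and the dimension is at most
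\[
\ell_3+\min(g,3\ell_2)\le\ell_3+\ell_2+\tfrac23g<3a.
\]
If $H^0(L)\ne0$, choose in turn $Z$, $L$, $N$, $c_2$, $b$, $c_3$. There are finitely many choices for $N$, while $L$ and $c_3$ together contribute at most $\ell_0+1$. Dividing by scalars gives the bound
\[
\ell_3+\ell_0+h^0(N^2)\le 2a+\max(2a+1-g,\,a+1).
\]

\emph{A double bisection.} Here $D$ consists of a section $\xi_0$, twice an integral bisection $D'$, and $k$ fibers. With $d=D'\cdot\xi_0$ we have $k+2d=a-\frac32s$. Since $c_2\ne0$, we have $\deg N=d+s\ge0$. The dimension is at most $k+d+2(d+s)=2a-(k+d+s)\le2a$.
\end{proof}

\section{Connectedness}
\label{connected}

Throughout this section we assume $(*)$, and put $\epsilon=\min(2,\lfloor h/10\rfloor)$.

\begin{lemm}\label{FL}
Let $\cV$ be a vector bundle on $B$, and let $\Pi$ be the projective scheme of pairs $(L,[v])$ with $L\in\Pic^dB$ and $0\ne v\in H^0(\cV\otimes L)$. Let $Y\to\Pi$ be a morphism from an irreducible projective variety, generically finite onto its image. Then any $r<\dim Y$ conditions $\lambda_i(v(x_i))=0$, with $x_i\in B$ and $\lambda_i\in\cV_{x_i}^\vee$, define a nonempty connected subset of $Y$.
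\end{lemm}

\begin{proof}
We use two results of \cite{FL}. Duals of Picard bundles are ample. On an irreducible projective variety, a section of an ample bundle of rank less than the dimension has a nonempty connected zero locus.

Embedding $\cV$ in a sum of line bundles of high degree shows that $\cO_\Pi(1)$ is ample. Each condition is a section of a line bundle numerically equivalent to $\cO_\Pi(1)$. Apply the second result to the Stein factorization of $Y\to\Pi$.
\end{proof}

\begin{lemm}\label{hecke}
The open substack of $\fQ$ where $e(\F)\le\epsilon$ is connected.
\end{lemm}

\begin{proof}
Put $k=\max(0,3g-2-\rho)$. Fix a ruled surface $\F'$ with $e(\F')\equiv h/2+k\pmod 2$ and distinct points $x_1,\dots,x_k\in B$. Consider the space of choices of points $p_i\in\F'_{x_i}$ together with a quintic of height $h$ on the elementary transform of $\F'$ at the $p_i$. Such a quintic is the same as a quintic of height $h+10k$ on $\F'$ with multiplicity at least five at every $p_i$.

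Allow poles along a large reduced divisor $G\subset B$ avoiding the $x_i$. We obtain a projective bundle $Y$ over $\Pic^dB\times(\bP^1)^k$. A general member determines the $p_i$, so Lemma \ref{FL} applies to the $6\deg G$ conditions that remove the poles. Since
\[
\dim Y-6\deg G=g+k+\chi(V)-1=\rho-3g+3+k\ge1,
\]
our space is nonempty and connected.

Now vary $(\F',x_1,\dots,x_k)$ in the irreducible stack defined by $e(\F')\le\epsilon-k$. The total space is proper over this stack, hence connected, and it maps to the substack in question. It remains to see that this map is surjective, which is clear for $k=0$.

If $k>0$, then $2g+3\le\rho\le3g-3$. This forces $k<g$ and $h\ge20$, so $\epsilon=2$. Given $\F$ with $e(\F)\le2$, transform it at $k$ general points. A section of square $s$ through $m$ of the points acquires square $s+k-2m$. If $m\ge1$, its normal bundle has at least $m$ independent sections, so $s\ge2m-2$ by Clifford and Riemann--Roch. The same inequality holds for $m=0$. Thus the transform has $e\le2-k$.
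\end{proof}

Fix $2\le m\le 5$ and $s$, and write $S^+=S(m,s)$ and $S^-=S(5-m,-s)$. By \eqref{two}, the points of $S^+\cap S^-$ are the divisors
\[
D=m\xi+(5-m)\xi_0+\text{fibers},\qquad \xi\cap\xi_0=\emptyset,\quad \xi^2=s .
\]
We call them \emph{centers}. They carry an action of $\bG_m$, and in \eqref{coordinates} they are given by $b=c_j=0$. Every point of $S^+$ or $S^-$ degenerates isotrivially to a center, by passing to the graded object of the filtration of $E$ defined by the section.

\begin{lemm}\label{link}
If $s\ge-\epsilon$, then $S^-\setminus S^+$ is connected.
\end{lemm}

\begin{proof}
First fix $Z$. Allow the $c_j$ to have poles along a large reduced divisor $G$ disjoint from $Z$. The data $(M,b,c_2,\dots,c_m)$ then form an iterated affine bundle over $\Pic^sB$. Removing the zero section and dividing by $\bG_m$ gives an irreducible projective variety $Y'$. Let $Y_Z\subset Y'$ be defined by the $(m-1)\deg G$ conditions that remove the poles. The dimension of $Y'$ exceeds the number of conditions by
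\[
g-1+\ell_m+\sum_{i=0}^{m-2}(\ell_i+1-g).
\]
For $m=2,3,4,5$, this is
\[
2a+3s,\quad 3a+\tfrac72s-(g-1),\quad 4a+3s-2(g-1),\quad 5a+\tfrac32s-3(g-1).
\]
These numbers are positive by \eqref{numerics}, because either $s\ge-1$, or $s=-2$ and $a\ge5$.

Take $\cV=\bigoplus_{j}\cO(60Z+\frac{60}{j}G)$. The formula $(M^{60},[(c_j^{60/j})_j])$ defines a rational map $Y'\dashrightarrow\Pi$, regular away from $Y_0=\{c_2=\dots=c_m=0\}$. It is generically finite by \eqref{square}. Apply Lemma \ref{FL} to the closure of its graph and project to $Y'$. As $Y_0\subset Y_Z$, we find that $Y_Z\setminus Y_0$ lies in a single connected component of $Y_Z$.

The conditions on $b$ defining $Y_0$ are local along $Z$, so we can vary $M$ freely within $Y_0$. Since $\ell_0\ge0$, we can reach an $M$ for which $M^m(Z)$ has a nonzero section. Adding multiples of this section to $c_m$ leads into $Y_Z\setminus Y_0$. Hence $Y_Z$ is connected.

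Finally, the points with $b=0$ and $Q=y^m+c_m$ form a finite \'etale cover of $\Sym^{\ell_m}B\times\Sym^{\ell_0}B$. A connected component of this cover meets every $Y_Z$.
\end{proof}

\begin{lemm}\label{removal}
Let $\fX\subset\fQ$ be a connected open substack containing $S^-$, in which $S^+\cap\fX$ is closed. If $s\ge-\epsilon$, then $\fX\setminus S^+$ is connected.
\end{lemm}

\begin{proof}
Let $X$ be a nonempty proper open and closed subset of $\fX\setminus S^+$. We show that $X$ meets $S^-$. As the same then holds for its complement, this contradicts Lemma \ref{link}.

Since $\fX$ is connected, the closure $\overline X$ meets $S^+$, and so contains a center $z$. By \cite[Thm.\ 1.1]{AHR}, there is a smooth morphism $[\Spec A/\bG_m]\to\fX$ sending a fixed point $w$ to $z$, inducing the given action on $z$, and sending no other point to $z$. Let $\Spec R$ be an irreducible component through $w$ of the preimage of $\overline X$. Its general point lies over $X$.

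An orbit with a limit at $0$ or $\infty$ defines a filtration of $E$ whose graded object is the limit. Choose the sign of the action so that a point tending to a center as $t\to\infty$ lies in $S^+$, and one tending to a center as $t\to0$ lies in $S^-$. Grade $R$ by $u(ty)=t^{\deg u}u(y)$.

Suppose $R$ has no elements of positive degree. Then every point has a limit at $\infty$ in the connected fixed locus $\Spec R_0$, which consists of centers. So $\Spec R$ lies over $S^+$, which is false.

Hence $\Proj R_{\ge0}\to\Spec R_0$ is dominant, and being proper it is surjective. There is thus a point $y$, with the same image as $w$ in $\Spec R_0$, at which some function of positive degree is nonzero. Then $y\ne w$ and $\lim_{t\to0}ty=w$, so $y$ lies over $S^-$. If it lay over $S^+$, it would be a center, isomorphic to its graded object $z$, which is excluded. So $y$ lies over $X\cap S^-$.
\end{proof}

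\begin{prop}\label{Nconnected}
The stack $\fN$ is connected.
\end{prop}

\begin{proof}
Let $\fX_0$ be the open substack where $e(\F)\le h/10$ and no multiple section of $D$ has square less than $-\epsilon$. We first show that $\fX_0$ is connected.

At a point with $e=e(\F)>\epsilon$ we have $e\ge3$, and the negative section has multiplicity $5-m\le1$. The point specializes within $\fX_0$ to a center in $S(m,e)$. We deform this center in $S(m,e)$ so that the torsor $\F\setminus\xi$ becomes nontrivial. For $m=5$ this is possible because a line bundle of degree $-e$ has nonzero $H^1$. For $m=4$ use \eqref{coordinates} relative to $\xi$: here $\deg Z=a-\frac32e>0$, and a polar part $b$ with a single simple pole gives a nontrivial torsor. By \eqref{two}, the deformed surface has smaller $e$. By induction and Lemma \ref{hecke}, $\fX_0$ is connected.

To obtain $\fN$ from $\fX_0$ we remove the loci $S(m,s)$ with
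\[
m\ge2,\ -\epsilon\le s<0,\qquad\text{or}\qquad m\ge4,\ 0\le s\le h/10 .
\]
Order them by increasing $s$, and then by decreasing $m$. Each is closed once its predecessors have been removed. At a point of $S(5-m,-s)$, the section $\xi_0$ has positive square and multiplicity at most three, or has multiplicity at most one. Every other section has square at least $s$ and multiplicity at most $m$. In particular $e\le|s|\le h/10$. So $S(5-m,-s)$ lies in $\fX_0$ and avoids the predecessors of $S(m,s)$. Lemma \ref{removal} therefore applies at each step.
\end{proof}

\section{Families of rank at most one}
\label{rankone}

Let $\Theta\subset\sP$ be the curve of quintics $Y(X^4+c_3XY^3+c_4Y^4)$. Let $\Omega$ be an algebraically closed extension of $\bC$, and let $\gamma\colon\bP^1_\Omega\to\sP_\Omega$ be nonconstant, with image not in the discriminant. Fix an invariant $J$ of degree $24$ with $J(\gamma(\infty))\ne0$. An \emph{arc} of order $r$ over $c\in\bP^1$ is a quintic $f$ over $\Omega[[t]]$ with modulus $\gamma$, where $t^r$ is a local coordinate at $c$. Its \emph{weight} is $\nu=\frac16\ord J(f)$.

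\begin{lemm}\label{arcs}
For any choice of arcs over the points $c\ne\infty$,
\begin{equation}\label{affine}
\sum_{c\ne\infty}\frac{\frac23\nu_c+r_c-1}{r_c}\ge1 .
\end{equation}
If the image of $\gamma$ is not $\Theta$, then for any choice of arcs over all points,
\begin{equation}\label{projective}
\sum_{c}\frac{\nu_c+r_c-1}{r_c}\ge2 .
\end{equation}
\end{lemm}

\begin{proof}
Nonzero terms are at least $1/9$, so we may assume that almost all terms vanish. For \eqref{affine}, adjoin an arc over $\infty$ with stable reduction, so that $\nu_\infty=0$. Put
\[
H=\sum\nu_c/r_c,\qquad\chi=2-\sum(1-1/r_c).
\]
Inequality \eqref{projective} says $\chi\le H$. Inequality \eqref{affine} is trivial unless $r_c=1$ for all finite $c$ but one, say $c=0$, and it then says $1/r_0\le\frac23H$. In both cases we may assume $\chi>0$.

Suppose the generic quintic has a nontrivial automorphism. Only finitely many quintics have an automorphism of order greater than two, so $\gamma$ factors through the line of quintics $Y(X^4+c_2X^2Y^2+c_4Y^4)$, with coordinates $[c_2^2:c_4]$. There the invariants of degree $24$ are forms of degree $9$, so $H\ge\frac32$. This proves \eqref{affine}, and also \eqref{projective} unless all $r_c=1$. In that case $H=\sum\ord J_4$ is an integer, so $H\ge2$. Here $J_4$ is not identically zero, because $J_4(X^5+Y^5)\neq0$.

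Otherwise the generic quintic is defined over $\Omega(\bP^1)$ and has no twists. Replacing each arc by its minimal model does not increase $H$. By uniqueness these models are $\mu_{r_c}$-equivariant. They glue to a quintic of height $H$ on the orbifold line with points of orders $r_c$.

Since $\chi>0$, the universal cover of this orbifold is a weighted projective line with coprime weights $p\le q$ \cite{BN}. Degrees on it, measured in multiples of $\cO(1)$, are $\lambda$ times degrees on the orbifold, where $\lambda\chi=p+q$. In the situation of \eqref{affine} we have $\lambda/r_0\in\{p,q\}$. Vector bundles on a weighted projective line split. So the pullback of our quintic is $\sum b_i(u,v)y^i$, where $u,v$ have weights $p,q$ and $b_i$ is homogeneous of degree
\[
\ell_i'=a'+(\tfrac52-i)e',\qquad 4a'=\lambda H,\quad e'\ge0 .
\]
Separability gives $\ell_4'\ge0$, that is, $e'\le\frac23a'$. Both variables occur, as $\gamma$ is nonconstant. Therefore $q\le\ell_0'\le\frac83a'$, which proves \eqref{affine}.

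If \eqref{projective} fails, then $p+q>4a'$. Hence $\ell_0'\ge q>2a'$, which gives $\ell_5'<0$. Also $p>\frac43a'\ge\ell_2'$. It follows that $b_5=b_3=b_2=0$, so the image of $\gamma$ is $\Theta$.
\end{proof}

Now let $\Lambda$ be a smooth variety carrying a family of separable quintics of any height $h$. Suppose that the modulus factors through nonconstant maps
\[
\Lambda_F\dashrightarrow C\to\sP_F,
\]
with $C$ a smooth projective curve over $F$. A general $\lambda\in\Lambda$ defines a section $\sigma$ of a regular model of $C$. Let $\cA$ be the subsheaf of the normal bundle of $\sigma$ generated by $T_\lambda\Lambda$, and put $\alpha=\deg\cA$. This does not depend on the model. The family of sections has dimension at most
\begin{equation}\label{clifford}
h^0(\cA)\le\max(\alpha+1-g,\ \tfrac12\alpha+1).
\end{equation}

We will make finite base changes of $B$, always dividing degrees and numbers of points by the degree of the base change. After one of these, a point $c\in C(\overline F)$ becomes a section. A \emph{moving point over $c$} is a point of the base where $\sigma$ meets $c$, and which varies with $\lambda$. Let $n_c$ be the number of distinct moving points over $c$.

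\begin{lemm}\label{average}
\emph{(i)} For every $c_0\in C(\overline F)$ we have $\alpha\le\frac23h+n_{c_0}$.

\emph{(ii)} If the image of $C$ is not $\Theta$, then for a general invariant $J$ of degree $24$, the sum of $\frac16\ord J(f)$ over all moving points is at least $\alpha$.
\end{lemm}

\begin{proof}
If $C$ has positive genus, sections of its minimal model have nonpositive square, so $\alpha=0$. Assume then that $C=\bP^1_F$ and $\alpha>0$. Choose a ruled model on which $d=\sigma^2$ is least. The family of sections has no base point, since an elementary transformation there would lower $d$. So $\sigma$ meets each $c$ only at moving points. Put $d_c=\sigma\cdot c$. By \eqref{two},
\begin{equation}\label{dd}
d_c+d_{c'}\ge d\qquad(c\ne c').
\end{equation}
At a moving point with contact order $r$, the sections of $\cA$ vanish to order at least $r-1$. Hence
\begin{equation}\label{alpha}
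\alpha\le d-\sum(r-1).
\end{equation}

A moving point sweeps out a prime divisor in $B\times\Lambda$ dominating both factors. Completing along this divisor gives an arc over $c$, defined over an extension of $F$, of order $r$ and weight $\nu=\frac16\ord J(f)$. Only finitely many such divisors have $r>1$ or $\nu>0$. Let $\kappa_c$ and $\kappa'_c$ be the minima of $(\nu+r-1)/r$ and $(\frac23\nu+r-1)/r$ over the moving points above $c$. The orders $r$ of these points add up to $d_c$.

For (i), put $t=d_{c_0}$ and place $c_0$ at $\infty$. By \eqref{dd} and \eqref{affine}, the moving points over all $c\ne c_0$ satisfy
\[
\sum(\tfrac23\nu+r-1)\ge d-t ;
\]
this is trivial if $d\le t$. Those over $c_0$ satisfy $\sum(r-1)=t-n_{c_0}$. Now use \eqref{alpha} and $\sum\nu\le h$.

For (ii), we need $\sum(\nu+r-1)\ge d$. If all $d_c\ge d/2$, this follows from \eqref{projective}. Otherwise let $t=d_{c_0}<d/2$ and place $c_0$ at $\infty$. By \eqref{dd} and Lemma \ref{arcs},
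\[
\sum(\nu+r-1)\ge t\sum_c\kappa_c+(d-2t)\sum_{c\ne c_0}\kappa'_c\ge d,
\]
where the first sum on the right is omitted if $t=0$.
\end{proof}

\begin{prop}\label{lowrank}
Assume $(*)$. An irreducible locus of separable quintics in $\fN$ of rank at most one has dimension at most $\rho-2$.
\end{prop}

\begin{proof}
We prove, for any height and any $e_0\ge0$, that such a locus in $\fQ$ on which $e(\F)\le e_0$ has dimension at most
\[
\max(\beta+1-g,\ \tfrac23\beta+1),\qquad\beta=\max(4a,\ \tfrac72a+\tfrac74e_0).
\]
For $e_0=h/10$ we have $\beta=\frac{21}5a$, and the proposition then follows from \eqref{numerics}.

Contracting a quintuple point lowers the dimension by at most two. It replaces $(a,e_0)$ by $(a-\frac52,e_0+1)$, and so lowers $\beta$ by at least seven. We may thus assume that there are no quintuple points. In rank one, let $C$ be the normalized image of the modulus. In rank zero, put $\alpha=0$. Let $\tau$ be the dimension of the subfamily through a general member on which the modulus is fixed. By \eqref{clifford}, it suffices to prove
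\begin{equation}\label{goal}
\alpha+\tfrac32\tau\le\beta .
\end{equation}

If the modulus and the discriminant divisor are both fixed, there are finitely many generic fibers, and countably many quintics by Lemma \ref{models}. So at least $\tau$ zeros of the discriminant move within our subfamily. Call them \emph{free points}. They are distinct from the moving points, which depend only on the modulus. At a free point $x$ the modulus lies off the discriminant, so $f(x)$ is unstable. Moreover $\ord_x\Delta\ge3$: otherwise $f(x)$ would have one triple and two simple roots, and a cross-ratio would degenerate. Hence $\frac16\ord_xJ\ge\frac12\ord_x\Delta\ge\frac32$. With Lemma \ref{average}(ii), this proves \eqref{goal} unless $C$ maps onto $\Theta$.

In that case, after base change, $D=\xi_0+D'$, and $c_2=0$ in \eqref{coordinates}. The normalized number $s=-\xi_0^2$ is at most $e_0$, since pullback preserves Harder--Narasimhan filtrations. Let $\sum_{i\le4}b_iy^i$ be a local equation of $D'$ at a point $x$, and let $z=\ord_xb_4$. The $c_j$ are the coefficients of the depressed form of
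\begin{equation}\label{quartic}
w^4+b_3w^3+b_2b_4w^2+b_1b_4^2w+b_0b_4^3 ,
\end{equation}
and $c_2=0$ means $3b_3^2=8b_2b_4$. All roots of \eqref{quartic} therefore have valuation at least $z/2$, with strict inequality if $z$ is odd. So
\[
\delta_x=(\ord_xc_3-\tfrac32z)+(\ord_xc_4-2z)
\]
is a sum of two nonnegative terms, and is either $0$ or at least $1$. In particular $\delta_x\ge1$ at each zero or pole of $c_3^4/c_4^3$. There are at least $\alpha$ such points, as we see by taking logarithmic derivatives of $c_3^4/c_4^3$ along $\Lambda$.

At a free point $c_3^4/c_4^3$ is a unit, so $\delta_x\in\frac72\Z$. Suppose $\delta_x=0$. If $z=0$, then $f(x)$ is stable. If $z>0$, dividing the roots of \eqref{quartic} by $t^{z/2}$ shows that the stable limit has a double root. Both are impossible, so $\delta_x\ge\frac72$. Therefore
\[
\alpha+\tfrac72\tau\le\sum\delta_x=7\ell_3-\tfrac72\ell_4=\tfrac72a+\tfrac74s\le\beta .\qedhere
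\]
\end{proof}

\section{Obstructions}
\label{obstructions}

A \emph{covector} of $f$ is a nonzero rational section $\phi$ of $V^\vee\otimes K$ that annihilates $(\End E)f$. By Serre duality, the regular covectors are the nonzero elements of $H^1(T)^\vee$. The next result holds for all $g$ and $h$.

\begin{prop}\label{pairs}
Let $\Lambda$ be an irreducible family of pairs $(f,\phi)$, generically finite onto its image in moduli, in which the quintics are separable and form a family of rank two.

\emph{(i)} If $\phi$ is regular, then $\dim\Lambda\le\max(2g,\frac23h)+2$.

\emph{(ii)} If $D$ is smooth and $\phi$ has at most one pole, which is simple, then $\dim\Lambda\le\max(2g,\frac23h)+3$.
\end{prop}

\begin{proof}
Put $p=0$ in case (i) and $p=1$ in case (ii). We may assume that $\Lambda$ is smooth and stable under scaling of $\phi$.

\emph{Step 1: quintuple points.} Suppose that the general member has a quintuple point, so that we are in case (i). In the notation of \eqref{contract}, the inclusion $y_1^i\mapsto t^{5-i}y^i$ sends $f_1$ to $f$, and $\phi$ restricts to a covector $\phi_1$ of $f_1$. If $\phi$ vanishes to order $n$, then $\phi_1(y_1^i)$ vanishes to order at least $n+2$ for $i\le3$. The relations $\phi_1(\partial f_1/\partial y_1)=\phi_1(f_1)=0$ give the same for $i=4,5$. The fiber concerned lies over a zero of $\phi_1$, so the contraction lowers $\dim\Lambda$ by at most one.

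After $j$ contractions we obtain a family without quintuple points, of height $h'=h-10j$, in which $\phi$ vanishes on twice an effective divisor $Z$ of degree $j$. We denote it again by $\Lambda$, and must bound $\dim\Lambda+j$.

\emph{Step 2: the symplectic form.} Identify $V^\vee$ with a space of quintics by the invariant pairing. The covector condition is then symmetric in $f$ and $\phi$. The unstable orbits are those of $X^5$, $X^4Y$, $X^3Y(X+Y)$, and $X^3Y^2$. For $\phi$ in one of the first three, the condition forces $X^2\mid f$. For the last, it forces $f\in\langle X^5,X^4Y,Y^5\rangle$, which defines a curve in $\sP$. As the rank is two, $\phi$ is generically stable.

After choosing a rational trivialization of $K$, the pair $(f,\phi)$ defines an $F$-point of $T^*\sP$. Only countably many members of $\Lambda$ give the same point. Indeed, the generic fiber of the pair is determined, because a general quintic has no automorphisms. Where one model has both $f(x)$ and $\phi(x)$ stable, integrality of their invariants fixes $\det E$, and then the model is unique by Lemma \ref{models}. At the finitely many other points there are countably many choices. In case (ii) the model is simply the minimal one.

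Hence, at a general point, $U=T_\lambda\Lambda$ embeds in the tangent space to $T^*\sP$, a symplectic $F$-vector space of dimension four. Its $F$-span $U_F$ maps onto the tangent space of $\sP$ and contains the Euler vector. So $\dim_FU_F\ge3$.

The Liouville form pulls back to $\theta=\langle\phi,df\rangle$, where $d$ is taken along $\Lambda$. This is independent of the local trivialization of $E$ because $\phi$ is a covector. It takes values in $H^0(K)$, also in case (ii), by the residue theorem. The form $\omega=d\theta=\langle d\phi\wedge df\rangle$ takes values in $H^0(K(-Z))$.

Let $U_0\subset U$ be the kernel of $\omega$. Then $U/U_0$ generates a vector bundle $\cG$ of rank $2n\in\{2,4\}$, and $\omega$ gives an injection $\cG\to\cG^\vee\otimes K(-Z)$. Thus $\deg\cG\le n(2g-2-j)$, and all Harder--Narasimhan slopes of $\cG$ lie in $[0,2g-2]$. A semistable bundle with slope in this interval satisfies $h^0\le\frac12\deg+\operatorname{rank}$ \cite[Thm.\ 2.1]{BGN}. Therefore
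\begin{equation}\label{symplectic}
\dim U/U_0\le n(g+1-\tfrac12j).
\end{equation}
If $\dim_FU_F=4$, then $U_0=0$ and $\dim\Lambda+j\le2g+2$, as required.

\emph{Step 3: the degenerate case.} Suppose $\dim_FU_F=3$, so that $n=1$. Put $m=\dim U_0$. We claim that
\begin{equation}\label{leaf}
m\le\max(\tfrac23h'+1-g,\ \tfrac13h'+1)+p .
\end{equation}
Together with \eqref{symplectic}, this gives $\dim\Lambda+j\le\max(\frac23h,\frac13h+g)+2+p$, which suffices.

We may assume $m\ge2$. As $\omega$ is closed, its kernel is a foliation. Let $\Lambda_0$ be a germ of a general leaf. The space $U_0$ lies in the radical of $U_F$, a line that maps injectively to the tangent space of $\sP$. So the moduli of the members of $\Lambda_0$ form an $m$-dimensional family, while for general $x\in B$ the image of $\{x\}\times\Lambda_0$ in $T^*\sP$ is a curve.

Fix an invariant $J'$ of degree $24$ with $J'(\phi)\ne0$. For each invariant $J$ of degree $24$, the product $I_J=J(f)J'(\phi)$ is a function on $T^*\sP$. As a function on $B$, it has poles only in a fixed finite set and at the pole of $\phi$.

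We show that the $I_J$ generate a field of transcendence degree one over $F$ on $B\times\Lambda_0$, by the counting argument of \cite{Har,Bost}. The space $U_0$ generates a line bundle $\cA_0$, of positive degree since $m\ge2$. Take two of our functions $I,I'$ and a nonconstant $u\in F$. Polynomials of degree at most $k$ in $u,I,I'$ are sections of $\cL^k$ for a fixed line bundle $\cL$. Near a general point of $B\times\{\lambda\}$ they are functions of $x$ and of one further coordinate. So if one of them vanishes to order $i$ along $B\times\{\lambda\}$, its leading term is a section of
\[
\cL^k|_B\otimes\cA_0^{-i}\subset\cL^k|_B\otimes\Sym^iU_0^\vee .
\]
Summing over $i$, these polynomials span a space of dimension $O(k^2)$. Thus $u,I,I'$ are algebraically dependent.

The same relations hold on the Zariski closure of $\Lambda_0$. There the $I_J$ generate the function field of a curve $C$ over $F$, through which the modulus factors. Let $c_0\in C(\overline F)$ be a pole of some $I_J$. Every moving point over $c_0$ is a pole of $\phi$, so $n_{c_0}\le p$. Lemma \ref{average}(i) and \eqref{clifford} now give \eqref{leaf}.
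\end{proof}

\begin{coro}\label{normal}
Assume $(*)$. Then $\fN$ is an irreducible normal local complete intersection of dimension $\rho$. Its general member is an irreducible curve with reduced discriminant.
\end{coro}

\begin{proof}
Since $h/2\ge6$, we can write $h/2=n_++n_-$ with $n_\pm\ge1$ and $n_+\equiv n_-\pmod5$. Choose disjoint reduced divisors $Z_\pm=\operatorname{div}(u_\pm)$ of degrees $n_\pm$, and $M$ with $M^5=\cO(Z_+-Z_-)$. The cyclic cover
\begin{equation}\label{cyclic}
D\colon\quad u_+X^5=u_-Y^5
\end{equation}
is a smooth irreducible curve of height $h$ in $\bP(\cO\oplus M)$. So $\fN$ is nonempty.

Every component of the obstructed locus of $\fN$ has dimension at most $\rho-2$. This follows from Lemma \ref{inseparable} if its members are inseparable, and from Proposition \ref{lowrank} if it has rank at most one. In rank two, Proposition \ref{pairs}(i) bounds its dimension by $\max(2g,\frac83a)+1$, which suffices by \eqref{numerics}. Thus $\fN$ has the expected dimension, so it is a local complete intersection, and it is smooth in codimension one. It is normal by Serre's criterion, and irreducible by Proposition \ref{Nconnected}.

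The general member is smooth and irreducible by \eqref{cyclic}, and $\fN$ has rank two by Proposition \ref{lowrank}. Since $\rho+1>\max(2g,\frac83a)+3$, Proposition \ref{pairs}(ii) shows that a general member has $H^1(T(-x))=0$ for all $x\in B$. Then $T$ is globally generated, so evaluation at every $x$ is a smooth morphism to the stack of binary quintics. Over an open substack of $\fN$ the universal discriminant is therefore reduced, and so is its general fiber.
\end{proof}

\section{Cyclic covers and monodromy}
\label{monodromy}

We assume $(*)$. Let $D$ be the curve \eqref{cyclic}, and let $\Gamma\subset\mathrm{Sp}(P(D))$ be the monodromy group of the smooth curves in $\fN$. We identify $P(D)$ with the kernel of $H_1(D,\Z/2)\to H_1(B,\Z/2)$, which is the complement of the invariants of the covering group.

Let $\gamma$ be an embedded path from a point of $Z_+$ to a point of $Z_-$, avoiding the other branch points. Number its lifts $\gamma_i$, $i\in\Z/5$, in cyclic order. Moving one endpoint along $\gamma$ to the other degenerates $D$, inside $\fN$, to the union $D_0$ of a smooth cyclic cover and a transversal fiber. The vanishing cycles of the five nodes are $v_i=\gamma_i+\gamma_{i+1}$. They are pairwise orthogonal, and their sum is zero.

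The curve $D_0$ is often obstructed, so we cannot assume that its nodes can be smoothed independently. The normality of $\fN$ provides a substitute.

\begin{lemm}\label{transvection}
The transvection in each $v_i$ belongs to $\Gamma$.
\end{lemm}

\begin{proof}
Near the fiber, $D_0$ has the equation $t(X^5-Y^5)=0$, and we index the nodes by the fifth roots of unity $\zeta$. The base of a versal deformation of $(\F,D_0)$ is normal by Corollary \ref{normal}. On it, each node has a smoothing parameter $t_\zeta$, defined up to a unit. By the Picard--Lefschetz formula, a small loop acts by the product of the five transvections, raised to the winding numbers of the $t_\zeta$. It suffices to show that these winding numbers take all values in $(\Z/2)^5$.

If not, some nonempty product of distinct $t_\zeta$ has a square root away from its zeros, and hence everywhere by normality. The subsets whose product is a square form a subspace of $(\Z/2)^5$, stable under the cyclic symmetry of $D_0$. They have even cardinality, since every $t_\zeta$ vanishes simply along the cyclic smoothing. The even subsets form an irreducible $\Z/5$-module. So $t_\zeta t_{\zeta^{-1}}$ is a square for $\zeta\ne1$.

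Let $A=\bC[p,q,r]/\bigl((q^2,r^2)+(p,q,r)^3\bigr)$. Reglue the constant bundle $E\otimes A$ along a punctured disc by
\[
X'=\Bigl(1+\frac pt\Bigr)^{1/5}\Bigl(X+\frac{qY}{5(t+p)}\Bigr),\qquad Y'=Y-\frac{rX}{5t}.
\]
The expression
\[
t(X'^5-Y'^5)=t(X^5-Y^5)+pX^5+qX^4Y+rXY^4
\]
is regular at $t=0$, so we obtain a deformation of $(\F,D_0)$ over $A$. Up to units, its smoothing parameters are $t_\zeta=p+\zeta q+\zeta^{-1}r$. With $c=\zeta+\zeta^{-1}$,
\[
t_\zeta t_{\zeta^{-1}}=p^2+cp(q+r)+(c^2-2)qr .
\]
If this were a square, it would be the square of $p+\frac c2(q+r)$. Comparing coefficients of $qr$ gives $c^2=4$, a contradiction.
\end{proof}

\begin{prop}\label{full}
We have $\Gamma=\mathrm{Sp}(P(D))$.
\end{prop}

\begin{proof}
Fix $x_\pm\in Z_\pm$, and cut $B$ into a disc by $2g+1$ paths from $x_+$ to $x_-$. Join every other point of $Z_\pm$ to $x_\mp$ inside the disc, by paths with disjoint interiors. Lift this cell decomposition to $D$. The covering group acts trivially on the vertices, so the cycles $v_i$ of all these paths span $P(D)$.

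If two paths share exactly one endpoint, their lifts alternate around the point above it. The intersection graph of their ten cycles is then a decagon. It follows that the intersection graph of all our cycles is connected. Hence the subgroup $\Gamma_0\subset\Gamma$ generated by their transvections acts irreducibly.

By McLaughlin's theorem \cite{McL}, an irreducible subgroup of $\mathrm{Sp}_n(\Z/2)$ generated by transvections is the whole group, an orthogonal group, or $\fS_{n+1}$ or $\fS_{n+2}$ in its natural representation. Orthogonal groups are excluded as in \cite{Bea,HKT}: the quadratic form would equal $1$ on five pairwise orthogonal vectors with sum zero. In a symmetric group, the five $v_i$ of a path would be disjoint transpositions whose vectors add up to zero. This forces $n=8$, whereas $n=8(g-1)+2h\ge16$.
\end{proof}

\section{Components of the space of families}
\label{components}

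\begin{theo}\label{main}
Let $B$ be a smooth projective complex curve of genus $g$, and let $h\ge12$ be an even integer with $3h>8g$. The stack $\cF(B,h)$ of families of quartic Del Pezzo surfaces over $B$ of height $h$ satisfying $(\mathrm{G1})$ and $(\mathrm{G2})$ is nonempty and irreducible. It is a normal local complete intersection of dimension
\[
\tfrac32h-2g+2 .
\]
\end{theo}

\begin{proof}
By Corollary \ref{normal}, the irreducible spectral curves with reduced discriminant form a dense open substack of the normal irreducible stack $\fN$. Restricting to it does not change the monodromy group of $P(D)$. By Proposition \ref{full}, this group is transitive on $P(D)\setminus\{0\}$. So the stack of triples $(\F,D,\eta)$ is connected and normal, hence irreducible. Proposition \ref{dictionary} transfers irreducibility and the local properties to $\cF(B,h)$.
\end{proof}

\section{Examples over hyperelliptic curves}
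\label{examples}

\begin{theo}\label{sharp}
Let $h\ge14$ be even, and let $B$ be a hyperelliptic curve of genus $g\ge3h/8$. Then $\cF(B,h)$ has at least two irreducible components.
\end{theo}

\begin{proof}
First let $W$ be an irreducible locus of separable quintics of rank two, and let $l$ be the generic value of $h^1(T)$ on $W$. Then $\dim W\le h^0(T)=\rho+l$. If $l>0$, Proposition \ref{pairs}(i) gives $\dim W+l\le2g+2$, and adding the two inequalities gives $\dim W\le3a+2$. If $l=0$, then $\dim W\le\rho\le3a+2$. In either case
\begin{equation}\label{upper}
\dim W\le\lfloor3a\rfloor+2 .
\end{equation}

Let $\iota$ be the hyperelliptic involution, $w$ a Weierstrass point, and $x$ a function with polar divisor $2w$. Let $e=0$ if $8\mid h$, let $e=1$ if $h\equiv2\pmod4$, and let $e=2$ if $h\equiv4\pmod8$. The numbers $\ell_i=a+(\frac52-i)e$ are nonnegative integers. They are all even if $e\ne1$, and alternate in parity if $e=1$. On $\bP(\cO\oplus\cO(ew))$ consider the quintics of height $h$
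\[
\sum_{i=0}^5b_i(x)y^i,\qquad b_i\in H^0(\cO(\ell_iw))\cap\bC[x].
\]
Evaluation at a point other than $w$ maps this linear system onto all quintics, and over $w$ a general member has distinct roots. So the family has rank two, and its general member has reduced discriminant. That member is irreducible over $\bC(x)$ by Bertini's theorem. Its Galois group is then $\fS_5$, so it remains irreducible over $F$.

If $e\ne1$, there are $3a+6$ coefficients and $\dim\Aut E=4$. If $e=1$, there are $3a+\frac92$ coefficients and $\dim\Aut E=3$. The family therefore has dimension $\lfloor3a\rfloor+2$ in $\fQ$. By \eqref{upper}, its closure $W$ is an irreducible component of $\fQ$.

For general $D\in W$, the involution $\iota$ lifts uniquely to $D$. It fixes a nonzero vector of $P(D)$, as does every involution in characteristic two. Suppose it fixes all of $P(D)$. It also fixes $J(B)[2]$, so it acts trivially on $J(D)[2]$. Then $(1+\iota)/2$ is an idempotent endomorphism of $J(D)$ that splits the principal polarization. As the theta divisor is irreducible, $\iota=-1$ on $J(D)$. So $\iota$ has $2g(D)+2=10g+2h-6$ fixed points on $D$. But it has at most $5(2g+2)$, which forces $h\le8$.

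Hence $P(D)\setminus\{0\}$ contains both invariant and noninvariant vectors. By Proposition \ref{dictionary}, they give distinct components of $\cF(B,h)$ over $W$.
\end{proof}

\begin{coro}
Let $h\ge14$ be even. Then $\cF(B,h)$ is irreducible for every curve $B$ of genus $g$ if and only if $3h>8g$.
\end{coro}

\begin{thebibliography}{99}

\bibitem{AHR} J. Alper, J. Hall, and D. Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. \textbf{191} (2020), 675--738.

\bibitem{Bea} A. Beauville, \emph{Le groupe de monodromie des familles universelles d'hypersurfaces et d'intersections compl\`etes}, Lecture Notes in Math. \textbf{1194}, Springer, 1986, 8--18.

\bibitem{BN} K. Behrend and B. Noohi, \emph{Uniformization of Deligne--Mumford curves}, J. Reine Angew. Math. \textbf{599} (2006), 111--153.

\bibitem{Bost} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001), 161--221.

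\bibitem{BGN} L. Brambila-Paz, I. Grzegorczyk, and P. E. Newstead, \emph{Geography of Brill--Noether loci for small slopes}, J. Algebraic Geom. \textbf{6} (1997), 645--669.

\bibitem{FL} W. Fulton and R. Lazarsfeld, \emph{On the connectedness of degeneracy loci and special divisors}, Acta Math. \textbf{146} (1981), 271--283.

\bibitem{Har} R. Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. \textbf{88} (1968), 403--450.

\bibitem{HKT} B. Hassett, A. Kresch, and Yu. Tschinkel, \emph{On the moduli of degree 4 Del Pezzo surfaces}, arXiv:1312.6734.

\bibitem{HT1} B. Hassett and Yu. Tschinkel, \emph{Quartic del Pezzo surfaces over function fields of curves}, arXiv:1301.7270.

\bibitem{HT2} B. Hassett and Yu. Tschinkel, \emph{On stable rationality of Fano threefolds and del Pezzo fibrations}, arXiv:1601.07074.

\bibitem{Kir} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Princeton Univ. Press, 1984.

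\bibitem{Kit} N. Kitagawa, \emph{On the standard models of del Pezzo fibrations of degree four}, arXiv:2412.14857.

\bibitem{McL} J. McLaughlin, \emph{Some subgroups of $SL_n(\mathbf F_2)$}, Illinois J. Math. \textbf{13} (1969), 108--115.

\bibitem{NR} M. S. Narasimhan and S. Ramanan, \emph{Geometry of Hecke cycles I}, in: C. P. Ramanujam---a tribute, Springer, 1978, 291--345.

\bibitem{Sko} A. Skorobogatov, \emph{Del Pezzo surfaces of degree 4 and their relation to Kummer surfaces}, Enseign. Math. \textbf{56} (2010), 73--85.

\bibitem{Tan} S. Tanimoto, \emph{On Manin's conjecture for quartic del Pezzo fibrations}, arXiv:2608.28471.

\bibitem{Wood} M. M. Wood, \emph{Parametrization of ideal classes in rings associated to binary forms}, J. Reine Angew. Math. \textbf{689} (2014), 169--199.

\end{thebibliography}

\end{document}
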